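\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Cay}{\mathrm{Cay}}
\newcommand{\Hol}{\mathrm{Hol}}
\newcommand{\Dih}{\mathrm{Dih}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cart}{\mathbin{\Box}}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\title[Normal Cayley digraphs with CI-property]{Normal Cayley digraphs of generalised dihedral and abelian groups with CI-property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite group is an NDCI-group (respectively, an NCI-group) if each of its normal Cayley digraphs (respectively, graphs) has the Cayley isomorphism property. Such groups have been classified among cyclic, dihedral and generalised quaternion groups. Abelian $p$-groups with $p$ odd were known to be NDCI-groups when the order is at most $p^5$, and in two further families.

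We give complete classifications for generalised dihedral groups and for abelian groups. The group $\Dih(A)$ is an NDCI-group if and only if $A$ is cyclic of odd order, or is $\ZZ_4$, or is $\ZZ_2^r$ with $r\le 4$. The only other generalised dihedral NCI-groups are $\Dih(\ZZ_3^2)$ and $\Dih(\ZZ_5^2)$. An abelian group is an NDCI-group if and only if its Sylow $2$-subgroup is $\ZZ_4$ or $\ZZ_2^r$ with $r\le5$, and the only other abelian NCI-groups are $\ZZ_8$, $\ZZ_4\times\ZZ_2$ and $\ZZ_4^2$. In particular, every abelian group of odd order is an NDCI-group.
\end{abstract}

\maketitle

\noindent{\footnotesize\textsc{Keywords.} Generalised dihedral group, abelian group, normal Cayley digraph, NCI-group, NDCI-group.}

\section{Introduction}

All groups and digraphs below are finite, and digraphs have no loops or multiple arcs. A graph is a digraph whose arc set is symmetric. We write $\Aut(\Gamma)$ for the automorphism group of a digraph $\Gamma$.

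For a group $G$ and $S\subseteq G\setminus\{1\}$, the \emph{Cayley digraph} $\Cay(G,S)$ has the elements of $G$ as vertices and the pairs $(g,sg)$, $s\in S$, as arcs. It is a graph when $S=S^{-1}$. It is a \emph{CI-digraph} if $\Cay(G,S)\cong\Cay(G,S')$ holds only when some automorphism of $G$ takes $S$ to $S'$. The group $G$ is a \emph{DCI-group} if all its Cayley digraphs have this property, and a \emph{CI-group} if all its Cayley graphs do.

The cyclic DCI-groups and CI-groups were determined by Muzychuk~\cite{Mu1,Mu2}. The \emph{generalised dihedral group} $\Dih(A)$ is the semidirect product of an abelian group $A$ by an involution that inverts $A$; for $A=\ZZ_n$ it is the dihedral group $\mathrm D_{2n}$. Dobson, Muzychuk and Spiga~\cite{DMS} showed that a non-abelian generalised dihedral DCI-group is dihedral of square-free order. Kov\'acs and Somlai~\cite{KS} proved the converse, as had been conjectured in~\cite{XFZ}. See \cite{Li,Pa} for other groups.

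The right multiplications $R(g)\colon x\mapsto xg$ form a regular subgroup $R(G)$ of the automorphism group of $\Cay(G,S)$, and the digraph is \emph{normal} if this subgroup is normal~\cite{Xu}. Li~\cite{Li} found normal circulant digraphs that are not CI-digraphs. Following Xie, Feng, Ryabov and Liu~\cite{XFRL}, we call $G$ an \emph{NDCI-group} if every normal Cayley digraph of $G$ is a CI-digraph, and an \emph{NCI-group} if this holds for normal Cayley graphs. They asked for a classification of these groups and gave it for cyclic groups. Xie, Feng and Zhou~\cite{XFZ} proved that, for $n\ge 2$, the group $\mathrm D_{2n}$ has either property exactly when $n$ is odd or $n\in\{2,4\}$. Generalised quaternion groups were settled in \cite{XFK,YDFK}. Our first theorem extends the result of \cite{XFZ} from cyclic groups $A$ to all abelian groups $A$. In this generality the two properties are no longer equivalent.

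\begin{thm}\label{mainD}
Let $A$ be an abelian group.
\begin{enumerate}
\item $\Dih(A)$ is an NDCI-group if and only if $A$ is cyclic of odd order, or $A\cong\ZZ_4$, or $A\cong\ZZ_2^r$ with $1\le r\le4$.
\item $\Dih(A)$ is an NCI-group if and only if it is an NDCI-group, or $A\cong\ZZ_3^2$, or $A\cong\ZZ_5^2$.
\end{enumerate}
\end{thm}

The negative part does not follow from \cite{DMS}. The usual passage from a non-CI subgroup to the whole group produces disconnected graphs, which are almost never normal. Indeed, $\Dih(\ZZ_5^2)$ is an NCI-group, although it is not a CI-group by \cite{DMS}.

Abelian groups were studied by Ryabov~\cite{Ry}. He worked with the stronger property $\mathrm{NCI}^{(2)}$, in which automorphism groups of digraphs are replaced by $2$-closed groups. He reduced it to Sylow subgroups and showed that the abelian $2$-groups having it are $\ZZ_4$ and $\ZZ_2^r$ with $r\le5$. For odd $p$ he established it for $\ZZ_{p^k}$, for $\ZZ_{p^k}\times\ZZ_p$, and for abelian groups of order at most $p^5$. Our second theorem removes all restrictions at odd primes, and gives the exact answer for both digraphs and graphs.

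\begin{thm}\label{mainA}
Let $A$ be an abelian group.
\begin{enumerate}
\item $A$ is an NDCI-group if and only if its Sylow $2$-subgroup is isomorphic to $\ZZ_4$ or to $\ZZ_2^r$ with $0\le r\le5$.
\item $A$ is an NCI-group if and only if it is an NDCI-group or is isomorphic to $\ZZ_8$, $\ZZ_4\times\ZZ_2$ or $\ZZ_4^2$.
\end{enumerate}
\end{thm}

For odd order the proof gives more. The cyclic case of the next statement is contained in \cite{GMX}.

\begin{cor}\label{corodd}
If $\Gamma$ is a normal Cayley digraph of an abelian group $A$ of odd order, then $R(A)$ is the only abelian regular subgroup of $\Aut(\Gamma)$.
\end{cor}

An abelian regular subgroup of the holomorph of $A$ is known to define a commutative ring structure on $A$. The main observation of this paper is that $x\mapsto x+x^2$ is then an automorphism of the digraph, so that normality forces it to be additive. The same ring describes the normal non-CI-digraphs of $\Dih(A)$ for $|A|$ odd, and gives a short new proof of the odd case of~\cite{XFZ}. The classification for arbitrary finite groups remains open.

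\section{Preliminaries}

Abelian groups are written additively, and maps are composed from right to left. The normaliser of $R(G)$ in the symmetric group on $G$ is the \emph{holomorph} $\Hol(G)=R(G)\rtimes\Aut(G)$. For $A$ abelian, $\Hol(A)$ consists of the \emph{affine} maps $x\mapsto\lambda x+c$, where $c\in A$ and $\lambda\in\Aut(A)$ is the \emph{linear part}. A \emph{period} of $S\subseteq A$ is an element $d$ with $S+d=S$. The following criteria come from \cite{Ba,Xu}; see also \cite[Corollary 6.9]{Li}.

\begin{pro}\label{babai}
A Cayley digraph $\Gamma$ of $G$ is normal if and only if $\Aut(\Gamma)\le\Hol(G)$, that is, every automorphism of $\Gamma$ fixing the identity lies in $\Aut(G)$. If $\Gamma$ is normal, then it is a CI-digraph if and only if $R(G)$ is the only regular subgroup of $\Aut(\Gamma)$ isomorphic to $G$.
\end{pro}

Thus $G$ fails to be an NCI-group as soon as the automorphism group of some graph has two distinct regular subgroups isomorphic to $G$, one of which is normal.

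We write $\cart$ for the Cartesian product of graphs and $C_m$ for the $m$-cycle, with $C_2=K_2$. The graph $C_m$ is a normal Cayley graph of $\ZZ_m$, and it is prime for $\cart$ except that $C_4=K_2\cart K_2$. The next result is due to Sabidussi and Vizing; see \cite[Chapter 6]{HIK}.

\begin{pro}\label{SV}
A connected graph has a unique Cartesian factorisation into prime graphs. Its automorphism group is generated by the automorphisms of the prime factors and the interchanges of isomorphic prime factors.
\end{pro}

We also quote three facts about particular groups.

\begin{pro}\label{known}\leavevmode
\begin{enumerate}
\item An abelian group has a normal Cayley graph if and only if it is not isomorphic to $\ZZ_4\times\ZZ_2$ \cite{WWX}.
\item $\ZZ_2^6$ has a normal Cayley graph that is not a CI-graph \cite{Ro}.
\item $\ZZ_8$ is an NCI-group \cite{XFRL}, and $\mathrm D_8$ is an NDCI-group \cite{XFZ}.
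\end{enumerate}
\end{pro}

The next lemma combines two known devices: taking complements to obtain prime graphs \cite{Im}, and using Cartesian products to propagate examples \cite{XuY}.

\begin{lem}\label{product}
Let $A$ be an abelian group of even order $n\ge10$, and let $\Sigma$ be a normal Cayley graph of $A$. After replacing $\Sigma$ by its complement if necessary, $\Aut(\Sigma\cart C_m)=\Aut(\Sigma)\times\Aut(C_m)$ for all $m\ge2$. Hence, if $A$ is not an NCI-group, then neither is $A\times B$ for any abelian group $B$.
\end{lem}

\begin{proof}
We may assume that $\Sigma$ has valency $k\ge n/2$, so that it is connected. If it is a Cartesian product of graphs of orders $a,b\ge2$, then $n/2\le k\le a+b-2\le n/2$, which forces $\Sigma\cong K_{n/2}\cart K_2$. This graph has a non-identity automorphism with $n-4>n/2$ fixed points. That is impossible, since the fixed points of a non-identity affine map lie in a coset of a proper subgroup. So $\Sigma$ is prime of valency at least $5$, and Proposition~\ref{SV} gives the first assertion.

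It follows that $\Sigma\cart C_m$ is a normal Cayley graph of $A\times\ZZ_m$. If $T\ne R(A)$ is a regular subgroup of $\Aut(\Sigma)$ isomorphic to $A$, then $T\times R(\ZZ_m)$ shows that this graph is not a CI-graph. Now add the cyclic factors of $B$ one at a time.
\end{proof}

\begin{lem}\label{signs}
Let $A=\la s_1,\dots,s_r\ra$ be abelian, with $2s_i\neq0$ and $2s_i\ne\pm2s_j$ for $i\ne j$. If $f$ fixes $0$ and is an automorphism of each $\Cay(A,\{\pm s_i\})$, then $f\in\Aut(A)$.
\end{lem}

\begin{proof}
Write $f(x+s_i)=f(x)+\varepsilon_i(x)s_i$ with $\varepsilon_i(x)=\pm1$. Injectivity gives $\varepsilon_i(x+s_i)=\varepsilon_i(x)$. For $i\neq j$, computing $f(x+s_i+s_j)$ in two ways gives
$$(\varepsilon_i(x+s_j)-\varepsilon_i(x))s_i=(\varepsilon_j(x+s_i)-\varepsilon_j(x))s_j,$$
so both coefficients vanish. Hence every $\varepsilon_i$ is constant, and $f$ is additive.
\end{proof}

\section{Holomorphs of abelian and generalised dihedral groups}

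In this section we describe the regular subgroups that can occur in the automorphism group of a normal Cayley digraph.

Let $A$ be abelian and let $T$ be an abelian regular subgroup of $\Hol(A)$. Let $\tau_a$ be the element of $T$ taking $0$ to $a$, and define a product on $A$ by
\begin{equation}\label{ring}
\tau_a(x)=x+xa+a.
\end{equation}
Write $M_a$ for the endomorphism $x\mapsto xa$, so that $\tau_a$ has linear part $1+M_a$. The following lemma is from \cite{CDS,FCC}.

\begin{lem}\label{ringlem}
This product makes $A$ a commutative associative ring, and $\tau_a\tau_b=\tau_{a+b+ab}$. Moreover, $T=R(A)$ if and only if all products are zero.
\end{lem}

\begin{proof}
Evaluating $\tau_a\tau_b=\tau_b\tau_a$ at $0$ gives $ab=ba$ and $\tau_a\tau_b=\tau_{a+b+ab}$. So the product is biadditive, and comparing linear parts gives $(xb)a=x(ab)$. The last assertion is clear.
\end{proof}

\begin{lem}\label{key}
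Let $\Gamma=\Cay(A,S)$ be normal, and let $T\le\Aut(\Gamma)$ be abelian and regular. Suppose that $g\colon A\to A$ satisfies $g(0)=0$ and $g(x)-g(y)\in(x-y)A$ for all $x,y\in A$. Then $g$ is additive. In particular, $2xy=0$ for all $x,y\in A$.
\end{lem}

\begin{proof}
For each $a$, the map $1+M_a=R(-a)\tau_a$ is an automorphism of $\Gamma$ fixing $0$, so it preserves $S$. Put $f(x)=x+g(x)$. Given $x$ and $y$, there is an $a$ with
$$f(x)-f(y)=(1+M_a)(x-y).$$
Thus $f$ is injective, and $f(x)-f(y)\in S$ if and only if $x-y\in S$. So $f$ is an automorphism of $\Gamma$ fixing $0$, and it is additive by normality.

The map $g(x)=x^2$ satisfies the hypothesis, because $x^2-y^2=(x-y)(x+y)$. Its additivity says that $2xy=0$.
\end{proof}

Now let $|A|$ be odd and let $G=\Dih(A)=A\rtimes\la b\ra$. We identify $b^ix\in G$ with $(x,i)\in A\times\{0,1\}$, and call $A\times\{0\}$ and $A\times\{1\}$ the \emph{halves}. Then $R(a)(x,i)=(x+a,i)$ for $a\in A$, and $R(b)(x,i)=(-x,1-i)$. An automorphism of $G$ is determined by an arbitrary $\lambda\in\Aut(A)$ and an arbitrary image of $b$ outside $A$. Hence $\Hol(G)$ consists of the maps
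\begin{equation}\label{hol}
(x,i)\mapsto(\lambda x+c_i,i)\quad\text{and}\quad(x,i)\mapsto(\lambda x+c_i,1-i),
\end{equation}
with $\lambda\in\Aut(A)$ and $c_0,c_1\in A$. A Cayley digraph of $G$ is given by two subsets $S_0\subseteq A\setminus\{0\}$ and $S_1\subseteq A$, and we denote it by $\Gamma(S_0,S_1)$. It has the arcs $(x,0)\to(x+s,0)$ and $(x,1)\to(x-s,1)$ for $s\in S_0$, and the undirected edges $\{(x,0),(x+s,1)\}$ for $s\in S_1$. It is a graph if and only if $S_0=-S_0$.

\begin{lem}\label{structure}
Let $|A|$ be odd, and let $\Gamma=\Gamma(S_0,S_1)$ be normal but not a CI-digraph. Then there are a decomposition $A=U\times W$ and a non-zero symmetric biadditive map $U\times U\to W$, $(x,a)\mapsto xa$, such that for every $a\in U$:
\begin{enumerate}
\item $S_0$ is invariant under $(x,y)\mapsto(x,y+xa)$;
\item $S_1$ is invariant under $(x,y)\mapsto(x-2a,\,y+xa-a^2)$.
\end{enumerate}
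\end{lem}

\begin{proof}
Let $H\ne R(G)$ be a regular subgroup of $\Aut(\Gamma)$ isomorphic to $G$, and let $T\cong A$ be its subgroup of index $2$. Since $|T|$ is odd, $T$ fixes both halves and is regular on each. Its action on $A\times\{0\}$ defines a ring as in \eqref{ring}. By \eqref{hol}, the elements of $T$ have the form
$$\tau_a(x,0)=(x+xa+a,\,0),\qquad\tau_a(x,1)=(x+xa+\psi(a),\,1).$$
The element $\omega\in H$ taking $(0,0)$ to $(0,1)$ is an involution inverting $T$. Hence $\omega(x,i)=(\beta x,1-i)$ for some $\beta\in\Aut(A)$ with $\beta^2=1$. We have $A=U\times W$, where $U=\ker(\beta-1)$ and $W=\ker(\beta+1)$.

The linear part of the relation $(\omega\tau_a)^2=1$ gives
$$(\beta M_a\beta+M_a)+\beta M_a\beta M_a=0.$$
Replacing $a$ by $-a$ changes the sign of the bracket only. As $|A|$ is odd, we get $\beta M_a\beta=-M_a$ and $M_a^2=0$. The first identity gives $UA\subseteq W$ and $WA\subseteq U$, so $UW=0$. The second gives $2M_aM_{a'}=0$ for all $a,a'$, so all triple products vanish.

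Evaluating $\tau_a\omega\tau_a=\omega$ at $(0,0)$ gives $\psi(a)=-\beta a-(\beta a)a$. The automorphism $R(-a)\tau_a$ fixes $(0,0)$. Therefore $S_0$ is invariant under $1+M_a$, and $S_1$ is invariant under
\begin{equation}\label{S1}
x\mapsto x+xa-2a-a^2\quad(a\in U),\qquad\qquad x\mapsto x+xa+a^2\quad(a\in W).
\end{equation}
This proves (1) and (2). It remains to show that $UU\neq0$. Let $N$ be the group of periods of $S_1$. The following claim adapts the last step of the proof in \cite{XFZ}.

\medskip
\noindent{\bf Claim:} If $\lambda\in\Aut(A)$ satisfies $\lambda S_0=S_0$ and $(\lambda-1)A\subseteq N$, then $\lambda=1$.

Indeed, the permutation acting as $\lambda$ on $A\times\{0\}$ and trivially on $A\times\{1\}$ is an automorphism of $\Gamma$. By normality it has the form \eqref{hol}, and the claim follows.
\medskip

For $a\in W$, the composite of the maps \eqref{S1} for $a$ and $-a$ is $x\mapsto x+2a^2$. So $a^2\in N$ for all $a\in W$, and hence $AW=WW\subseteq N$. The Claim, applied to $1+M_a$ for $a\in W$, gives $AW=0$.

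Suppose that $UU=0$. Then all products vanish, and \eqref{S1} gives $U\subseteq N$. The automorphism $R(b)\omega$ of $\Gamma$ is $(x,i)\mapsto(-\beta x,i)$, so $-\beta$ preserves $S_0$. Also $(-\beta-1)A=U$. By the Claim, $\beta=-1$. Then $\omega=R(b)$ and $\tau_a=R(a)$ for all $a$, contrary to $H\ne R(G)$.
\end{proof}

\section{Proof of Theorem~\ref{mainA}}

We begin with the examples. Most of them rest on the following lemma, which generalises Li's circulant example \cite[Example 6.10]{Li}.

\begin{lem}\label{twist}
Let $L$ be a subgroup of index $2$ in an abelian group $A$, let $u\in A\setminus L$, and let $z\in L$ have order $2$. Assume that either $z\in2L$, or $2u$ has even order and $\la2u\ra\times\la z\ra$ is a direct factor of $L$. If $\Cay(A,S)$ is normal and $z$ is a period of $S\setminus L$, then $\Cay(A,S)$ is not a CI-digraph.
\end{lem}

\begin{proof}
Let $\alpha$ fix $L$ pointwise and send $x$ to $x+z$ for $x\notin L$. Then $\alpha\in\Aut(A)$ preserves $S$. The map $\tau=R(u)\alpha$ centralises $R(L)$, and $\tau^2=R(2u+z)$. So $T=R(L)\la\tau\ra$ is an abelian regular group of automorphisms, and $T\neq R(A)$.

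If $z=2k$ with $k\in L$, then the identity map of $L$ extends to an isomorphism $A\to T$ with $u\mapsto R(-k)\tau$. In the other case $L$ has an automorphism taking $2u$ to $2u+z$, and this extends to an isomorphism $A\to T$ with $u\mapsto\tau$. Now apply Proposition~\ref{babai}.
\end{proof}

\begin{lem}\label{three}
None of $\ZZ_8$, $\ZZ_4\times\ZZ_2$ and $\ZZ_4^2$ is an NDCI-group.
\end{lem}

\begin{proof}
Write these groups as $\la u\ra$ with $z=4u$, as $\la u\ra\times\la z\ra$, and as $\la u\ra\times\la w\ra$ with $z=2w$. Let $E=\{u,u+z\}$. Let $F=\{2u\}$ in the first two cases, and $F=\{2u,w\}$ in the third. Put $S=E\cup F$ and $L=\la F,z\ra$.

Let $f$ be an automorphism of $\Cay(A,S)$ fixing $0$. For $s\in S$, the vertices $0$ and $s$ have a common out-neighbour if and only if $s\in E$. In the third case, $-2u\in S$ but $-w\notin S$. So $f$ preserves $\Cay(A,E)$ and commutes with $R(s)$ for each $s\in F$. It also commutes with $R(z)$, since $x+z$ is the only other vertex with the same out-neighbours as $x$ in $\Cay(A,E)$. Thus $f$ centralises $R(L)$, and $f(u)\in E$. Hence $f$ is the identity or the map $\alpha$ above. The digraph is therefore normal, and Lemma~\ref{twist} applies.
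\end{proof}

\begin{lem}\label{graphs}
Let $m\ge2$. None of the following groups is an NCI-group:
$$\ZZ_4\times\ZZ_2^2,\quad \ZZ_{8m},\quad \ZZ_{4m}\times\ZZ_2,\quad \ZZ_{4m}\times\ZZ_4,\quad \ZZ_{4m}\times\ZZ_8,\quad \ZZ_4^2\times\ZZ_2,\quad \ZZ_4^3.$$
\end{lem}

\begin{proof}
By Proposition~\ref{SV}, $\Aut(C_4\cart K_4)=\mathrm D_8\times \mathrm{Sym}(4)$. This group has a normal regular subgroup $\ZZ_4\times\ZZ_2^2$, and another regular subgroup $\ZZ_2^2\times\ZZ_4$ whose cyclic factor acts on $K_4$. This settles the first group.

For the others we use the table below. In each row $z$ is an involution and $Z=\la z\ra$.
\begin{center}\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{c|l|l|l}
&$A$&$E$&$F$\\\hline
I&$\la u\ra\cong\ZZ_{8m}$ or $\la u\ra\times Z\cong\ZZ_{4m}\times\ZZ_2$&$\{\pm u\}+Z$&$\{\pm2u\}$\\
II&$\la u\ra\times\la w\ra\cong\ZZ_{4m}\times\ZZ_j$, $j\in\{4,8\}$, $z\in\la w\ra$&$\{\pm u\}+Z$&$\{\pm2u,\pm(2u+w)\}$\\
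III&$\la u\ra\times\la v\ra\times Z\cong\ZZ_4^2\times\ZZ_2$&$\{\pm u,\pm v\}+Z$&$\{2u,\pm(u+v)\}$\\
IV&$\la u\ra\times\la v\ra\times\la w\ra\cong\ZZ_4^3$, $z=2w$&$\{\pm u,\pm v\}+Z$&$\{2u,\pm(u+v),\pm(u+v+w)\}$
\end{tabular}
\end{center}
Put $S=E\cup F$ and $L=\la F,z\ra$. Then $|A:L|=2$ and $S\setminus L=E$. For $\ZZ_{4m}\times\ZZ_2$ and in row III, $\la 2u\ra\times Z$ is a direct factor of $L$; in the other cases $z\in2L$. By Lemma~\ref{twist}, it suffices to prove that $\Cay(A,S)$ is normal.

Let $f$ be an automorphism fixing $0$. We use bars for images in $A/Z$, and note that $F$ maps injectively onto $\bar F$.

\medskip
\noindent{\bf Claim 1:} $f(x+z)=f(x)+z$ for all $x\in A$.

Let $c(d)=|S\cap(S+d)|$, the number of common neighbours of $x$ and $x+d$. Then $c(z)\ge2|\bar E|$, and
$$c(d)=\begin{cases}2|\bar E\cap(\bar E+\bar d)|+|F\cap(F+d)|&\text{if } d\in L,\\ 2|\bar E\cap(\bar F+\bar d)|&\text{if } d\notin L.\end{cases}$$
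It is enough to show that $c(d)<2|\bar E|$ for $d\notin Z$.

In rows I and II, $\bar u$ has order $4m\ge8$ and $\bar E-\bar E=\{0,\pm2\bar u\}$. The set $\bar F-\bar F$ lies in $\la4\bar u,\bar w\ra$ (read $w=0$ in row I), so it does not contain $\pm2\bar u$. Hence $c(d)\le2$ if $d\notin L$ or $\bar d=\pm2\bar u$. For the remaining $d\notin Z$ we have $c(d)=|F\cap(F+d)|\le3$. Here, in row II, $F$ has no non-zero period, as its elements have $w$-coordinates $0,0,1,-1$.

In rows III and IV, the components of $\Cay(\bar A,\bar E)$ and of $\Cay(L,F)$ are hypercubes, in which two distinct vertices have at most two common neighbours. Also, $\bar E\subseteq\la\bar u,\bar v\ra$, and $\bar F$ has at most three elements in any coset of this subgroup. So $c(d)\le6<8$ for $d\notin Z$. This proves Claim~1.

\medskip
\noindent{\bf Claim 2:} The permutation $\bar f$ induced on $\bar A$ is additive and sends $\bar u$ to $\pm\bar u$.

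Two cosets of $Z$ are joined by four edges if they differ by an element of $\bar E$, and by two edges if they differ by an element of $\bar F$. So $\bar f$ preserves both $\Cay(\bar A,\bar E)$ and $\Cay(\bar A,\bar F)$. In rows III and IV, the number $|(s+\bar E)\cap\bar F|$ is $2$ for $s=\pm\bar u$ and $1$ for $s=\pm\bar v$, so $\bar f$ preserves these two types of edge separately. In rows II and IV, the $\bar F$-edges joining different components of $\Cay(\bar A,\bar E)$ are those given by $\pm(2\bar u+\bar w)$ and $\pm(\bar u+\bar v+\bar w)$, respectively. Now Lemma~\ref{signs} applies, in rows I--IV, to the generating sets
$$\{\bar u\},\quad\{\bar u,2\bar u+\bar w\},\quad\{\bar u,\bar v\},\quad\{\bar u,\bar v,\bar u+\bar v+\bar w\}.$$
This proves Claim~2.
\medskip

For $s\in F$, the element $f(x+s)-f(x)$ lies in $F$ and has image $\bar f(\bar s)$, so it does not depend on $x$. Together with Claim~1, this gives $f(x+k)=f(x)+f(k)$ for all $x\in A$ and $k\in L$. Finally, $f(2u)$ and $2f(u)=\pm2u$ both lie in $F$ and have the same image in $\bar A$, so they are equal. Hence $f$ is additive.
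\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{mainA}}]
Let $P$ be the Sylow $2$-subgroup of $A$.

\medskip
\noindent\emph{Sufficiency.} Let $\Cay(A,S)$ be normal, and let $T\cong A$ be a regular group of its automorphisms. We show that all products in the ring \eqref{ring} are zero. By Lemma~\ref{key}, $2xy=0$ for all $x,y$. So elements of odd order annihilate $A$, and all products lie in $P$. Thus $\{\tau_a\mid a\in P\}$ is the Sylow $2$-subgroup of $T$, and it is isomorphic to $P$. Recall that $\tau_a^2=\tau_{2a+a^2}$.

Assume $P=\la u\ra\cong\ZZ_4$. If $u^2\neq0$, then $u^2=2u$, so $\tau_a^2=1$ for all $a\in P$, a contradiction.

Assume $P\cong\ZZ_2^r$ with $r\le5$, so that $a^2=0$ for all $a\in P$. Suppose that the span $J$ of all products is non-zero. If $abc\ne0$ with $a,b,c\in P$, then $a,b,c,ab,ac,bc,abc$ are linearly independent: multiplying a relation by the monomial complementary to one of its terms of least degree would give $abc=0$. As $r\le5$, all triple products vanish. So $J$ is a quotient of the exterior square of $P/J$. Hence either $\dim J=1$, or $\dim J=2$ and $\dim P/J=3$.

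In both cases there is a non-zero homomorphism $\ell\colon A\to\ZZ_2$ such that $dA=J$ whenever $\ell(d)=1$. In the first case, choose $e$ with $Ae\ne0$ and let $\ker\ell=\ker M_e$. In the second, every element of the exterior square is decomposable, so $P/J$ has a basis $e_1,e_2,e_3$ with $e_2e_3=0$; let $\ell$ be the coefficient of $e_1$.

Choose $a\in P$ with $\ell(a)=1$, and put $g(x)=\ell(x)\,xa$. If $\ell(x)=\ell(y)$, then $g(x)-g(y)=\ell(x)(x-y)a$. Otherwise $g(x)-g(y)\in J=(x-y)A$. So $g$ is additive by Lemma~\ref{key}. But $aA\ne0$ and $a^2=0$, so there is $y\in\ker\ell$ with $ya\ne0$. Then $g(a)=g(y)=0\ne g(a+y)$, a contradiction. This proves the sufficiency in (1), which for $2$-groups is also in \cite{Ry}.

The groups $\ZZ_8$ and $\ZZ_4\times\ZZ_2$ are NCI-groups by Proposition~\ref{known}, the latter vacuously. So assume $A=\ZZ_4^2$ and $S=-S$. Each non-trivial coset of $2A$ consists of two pairs $\{x,-x\}$. Call the coset \emph{split} if $S$ contains exactly one of them.

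Suppose that at most one coset is split. Choose a basis $u,v$ such that neither $v+2A$ nor $u+v+2A$ is split, and put $f(iu+jv)=iu+jv+2iju$. If $d=x-y$, then $f(x)-f(y)\in\{d,d+2u\}$, and the value is $d$ when $d\in2A$. Also $d+2u=-d$ when $d\in u+2A$. So $f$ is a non-additive automorphism of the graph fixing $0$, contrary to normality.

Hence there is a basis $u,v\in S$ with both $u+2A$ and $v+2A$ split. All products lie in $2A$, and $1+M_a$ preserves $S$. So $u+ua\in S\cap(u+2A)=\{\pm u\}$ for all $a$, that is, $uA\subseteq\la2u\ra$. Likewise $vA\subseteq\la2v\ra$. Thus $uv=0$, and
$$T=\{\tau_a\mid a\in\la u\ra\}\times\{\tau_a\mid a\in\la v\ra\}.$$
Both factors are cyclic because $T\cong\ZZ_4^2$. As in the case $P\cong\ZZ_4$, this gives $u^2=v^2=0$.

\medskip
\noindent\emph{Necessity.} Suppose that $P$ is not as in (1). By Lemma~\ref{three}, we may assume that $A$ is none of $\ZZ_8$, $\ZZ_4\times\ZZ_2$, $\ZZ_4^2$, and we must show that $A$ is not an NCI-group. By Lemma~\ref{product} and Proposition~\ref{known}(2), it suffices to find a direct factor of $A$ that is $\ZZ_2^6$ or is listed in Lemma~\ref{graphs}.

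If $P$ has exponent $2$, take $\ZZ_2^6$. If $P$ has exponent at least $16$, take a cyclic factor of that order. If $P$ has exponent $8$, then $A$ has a direct factor $\ZZ_8\times\ZZ_t$, where $t\in\{2,4,8\}$ or $t\ge3$ is odd. If $P$ has exponent $4$, then $A$ has a direct factor $\ZZ_4\times\ZZ_j\times\ZZ_t$, where $j\in\{2,4\}$, and $t\in\{2,4\}$ or $t\ge3$ is odd. All these factors are listed in Lemma~\ref{graphs}.
\end{proof}

\begin{proof}[{\bf Proof of Corollary~\ref{corodd}}]
Let $T\le\Aut(\Gamma)$ be abelian and regular. As $|A|$ is odd, Lemma~\ref{key} shows that all products are zero. So $T=R(A)$.
\end{proof}

\section{Proof of Theorem~\ref{mainD}}

We first treat $A$ of even order. The next construction extends the ladder graphs of \cite{XFZ}.

\begin{lem}\label{even}
Let $A$ be an abelian group of even order and exponent greater than $2$, with $A\not\cong\ZZ_4$. Then $\Dih(A)$ is not an NCI-group.
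\end{lem}

\begin{proof}
We shall find an abelian group $X$, distinct subgroups $A_1,A_2\cong A$ of index $2$ in $X$, and a normal Cayley graph $\Gamma$ of $X$ such that the stabiliser of $0$ in $\Aut(\Gamma)$ preserves $A_1$. Given these, put
$$G_j=\{x\mapsto x+a\mid a\in A_j\}\cup\{x\mapsto c-x\mid c\in X\setminus A_j\},\qquad j=1,2.$$
Both are regular subgroups of $\Aut(\Gamma)$ isomorphic to $\Dih(A)$. They are distinct, since no map $x\mapsto c-x$ is a translation. Conjugation by an automorphism $x\mapsto\lambda x+d$ of $\Gamma$ replaces $a$ by $\lambda a$, and $c$ by $\lambda c+2d$. So $G_1$ is normal in $\Aut(\Gamma)$, and the lemma follows.

Assume $A\not\cong\ZZ_4\times\ZZ_2$. Then $A$ has a normal Cayley graph $\Sigma$ with $\Aut(\Sigma\cart K_2)=\Aut(\Sigma)\times\ZZ_2$. For $|A|\ge10$ this follows from Proposition~\ref{known}(1) and Lemma~\ref{product}, and for $\ZZ_6$ and $\ZZ_8$ we take a cycle. Let $X=A\times\ZZ_2$ and $\Gamma=\Sigma\cart K_2$. Take $A_1=A\times\{0\}$ and $A_2=\{(a,\chi(a))\mid a\in A\}$, where $\chi\colon A\to\ZZ_2$ is an epimorphism.

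Assume $A\cong\ZZ_4\times\ZZ_2$. Let $X=\la u\ra\times\la v\ra\cong\ZZ_4^2$ and
$$\Gamma=\Cay(X,\{\pm u,\pm v,2u,2v,2u+2v\}).$$
The edges given by $2u$ and $2v$ lie in four triangles, and all other edges lie in two. So $\Aut(\Gamma)$ preserves the partition into cosets of $2X$. It therefore preserves the perfect matching given by $2u+2v$, and the graph $K_4\cart K_4$ that remains when this matching is removed. By Proposition~\ref{SV}, an automorphism fixing $0$ acts on the two coordinates separately, possibly interchanging them. As it also fixes $\{2u,2v\}$, it is induced by a signed permutation of $u$ and $v$. Hence $\Gamma$ is normal, and we may take $A_1=\la u+v,2u\ra$ and $A_2=\la v,2u\ra$.
\end{proof}

For $A$ of odd order, Lemma~\ref{structure} indicates that $S_1$ should be a union of parabolas. The model for our construction is the example of Dobson, Muzychuk and Spiga~\cite{DMS} over $\ZZ_p^2$. The additional task is to obtain a normal digraph for every non-cyclic $A$.

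\begin{lem}\label{odd}
Let $A$ be a non-cyclic abelian group of odd order. Then $\Dih(A)$ is not an NDCI-group. If $A$ is neither $\ZZ_3^2$ nor $\ZZ_5^2$, then $\Dih(A)$ is not an NCI-group.
\end{lem}

\begin{proof}
By taking a smallest non-trivial cyclic direct factor of a non-cyclic Sylow subgroup, write $A=\ZZ_q\times B$, where $q\ge3$ divides the exponent of $B$. Let $n=|B|$ and $B=\la e_1\ra\times\dots\times\la e_r\ra$, with non-trivial factors and with $r=1$ if $B$ is cyclic. Put $e=e_1+\dots+e_r$, and choose $z\in\la e\ra$ of order $q$. Define $Y,D\subseteq B$ as follows:
\begin{itemize}
\item[(a)] if $n\in\{3,5\}$, then $Y=\{e\}$ and $D=\{0\}$;
\item[(b)] if $r=1$ and $n\ge7$, then $Y=\{\pm e\}$ and $D=\{0,e,3e\}$;
\item[(c)] if $r\ge2$, then $Y=\{\pm e_1,\dots,\pm e_r\}$ and $D=\{0,e_1,\dots,e_r\}$.
\end{itemize}
Case (a) occurs only for $A\cong\ZZ_3^2$ or $\ZZ_5^2$. Let $\Gamma=\Gamma(S_0,S_1)$, where
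$$S_0=(\{0\}\times Y)\cup(\{\pm1\}\times B),\qquad S_1=\{(x,y)\mid y-x^2z\in D\}.$$
In cases (b) and (c), $\Gamma$ is a graph. We show that $\Gamma$ is normal and is not a CI-digraph.

Write vertices as $(x,y,i)$, and call the sets $\{x\}\times B\times\{i\}$ the \emph{fibres}. Each fibre induces $\Cay(B,Y)$ or its reverse. Two fibres in the same half are completely joined if their first coordinates differ by $\pm1$, and are not joined otherwise. Finally,
\begin{equation}\label{cross}
(x,y,0)\sim(x',y',1)\iff y'-y-(x'-x)^2z\in D.
\end{equation}
The digraph $\Cay(B,Y)$ is normal, by Proposition~\ref{SV} in case (c).

\medskip
\noindent{\bf Claim 1:} If an automorphism $y\mapsto\lambda y+c$ of $\Cay(B,Y)$ preserves $D$, then $c=0$ and $\lambda z=z$.

This is clear in case (a). In case (b), the only edge within $D$ is $\{0,e\}$, so the map is the identity or $y\mapsto e-y$. The latter sends $3e$ to $-2e\notin D$. In case (c), $D$ induces a star with centre $0$. So $c=0$, and $\lambda$ permutes the $e_j$ and fixes $e$. This proves Claim~1.

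\medskip
\noindent{\bf Claim 2:} $\Aut(\Gamma)$ permutes the halves and permutes the fibres.

In case (a), the fibres are the components of the digraph formed by the arcs whose reverse is not an arc. Two distinct fibres are joined by $n$ edges if they lie in different halves, and by $0$ or $n^2$ edges otherwise. So the claim holds.

Assume (b) or (c), and put $k=|D|$. The neighbours of a vertex in its own half lie in three fibres, and it has exactly $k$ neighbours in each fibre of the other half. So two vertices in different halves have at most $6k$ common neighbours. For $0\ne d\in D$, the vertices $(x,y,i)$ and $(x,y+d,i)$ have at least $2n+q$ common neighbours: the two adjacent fibres, and at least one vertex in each fibre of the other half. Moreover, $2n+q>6k$. Indeed, $n\ge3k$ unless $n=7$, and in that case $q=7$ and $k=3$.

Form an auxiliary graph by joining distinct vertices that have more than $6k$ common neighbours, and call its components \emph{cells}. The cells are permuted by $\Aut(\Gamma)$. Since $D$ generates $B$, each cell is a union of fibres within one half. Using $R(A)$, we see that the cells in a half correspond to the cosets of a subgroup of $\ZZ_q$.

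Consider the bipartite graph formed by the edges of $\Gamma$ between two distinct cells. If the cells lie in the same half, then each fibre of one is joined to at most one fibre of the other, because $2$ generates $\ZZ_q$. So this bipartite graph is complete or disconnected. If the cells lie in different halves, then it is connected and not complete, by \eqref{cross}, because $0\in D$, $\la D\ra=B$ and $D\ne B$. Hence $\Aut(\Gamma)$ permutes the halves.

In the subgraph induced by a half, two vertices of the same fibre have at least $2n$ common neighbours. Two vertices of different fibres have at most $n+2|Y|=n+4r<2n$. So $\Aut(\Gamma)$ permutes the fibres, proving Claim~2.

\medskip
\noindent{\bf Claim 3:} $\Gamma$ is normal.

Let $f\in\Aut(\Gamma)$. Multiplying by $R(b)$ if necessary, assume that $f$ fixes both halves. It induces an automorphism of the $q$-cycle of fibres in each half, and it is affine on each fibre. Thus
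$$f(x,y,i)=(\varepsilon_ix+t_i,\ \lambda_{x,i}\,y+c_i(x),\ i),$$
where $\varepsilon_i=\pm1$ and $\lambda_{x,i}\in\Aut(B)$ preserves $Y$. Put $t=t_1-t_0$. By \eqref{cross}, for all $x,x',y$,
$$\lambda_{x',1}\bigl(y+(x'-x)^2z+D\bigr)+c_1(x')=\lambda_{x,0}\,y+c_0(x)+(\varepsilon_1x'-\varepsilon_0x+t)^2z+D.$$
By Claim~1, $\lambda_{x',1}$ fixes $z$ and preserves $D$, and $D$ has no non-zero period. So $D$ may be cancelled. As $y$ is arbitrary, all the maps $\lambda_{x,i}$ equal a single map $\lambda$, and
$$c_1(x')-c_0(x)=\bigl(2(1-\varepsilon_0\varepsilon_1)xx'+2t(\varepsilon_1x'-\varepsilon_0x)+t^2\bigr)z.$$
The alternating sum of this identity over $x,x'\in\{0,1\}$ gives $2(1-\varepsilon_0\varepsilon_1)z=0$. So $\varepsilon_0=\varepsilon_1=\varepsilon$, say, and $c_i(x)=2\varepsilon txz+c_i(0)$ for $i=0,1$. Thus $f$ is affine on both halves, with the same linear part $(x,y)\mapsto(\varepsilon x,\lambda y+2\varepsilon txz)$. By \eqref{hol}, $f\in\Hol(\Dih(A))$, proving Claim~3.
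\medskip

For $(a,c)\in\ZZ_q\times B$, define
\begin{align*}
\tau_{a,c}(x,y,0)&=(x+a,\ y+c-(4ax+2a^2)z,\ 0),\\
\tau_{a,c}(x,y,1)&=(x-a,\ y+c-(4ax-2a^2)z,\ 1),
\end{align*}
and let $\omega(x,y,i)=(x,-y,1-i)$. These maps preserve the arcs within the halves and the expression in \eqref{cross}, so they lie in $\Aut(\Gamma)$. Substitution gives
$$\tau_{a,c}\tau_{a',c'}=\tau_{a+a',c+c'},\qquad\omega^2=1,\qquad\omega\tau_{a,c}\omega=\tau_{-a,-c}.$$
The maps $\tau_{a,c}$ act regularly on each half. Together with $\omega$, they generate a regular subgroup isomorphic to $\Dih(A)$. It differs from $R(\Dih(A))$, which does not contain $\tau_{1,0}$. By Proposition~\ref{babai}, $\Gamma$ is not a CI-digraph.
\end{proof}

\begin{proof}[{\bf Proof of Theorem~\ref{mainD}}]
Assume that $|A|$ is even. If $A\cong\ZZ_2^r$, then $\Dih(A)\cong\ZZ_2^{r+1}$, and Theorem~\ref{mainA} applies. If $A\cong\ZZ_4$, use Proposition~\ref{known}(3). All other groups are excluded by Lemma~\ref{even}.

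Assume that $|A|$ is odd. If $A$ is cyclic and $A=U\times W$, then $|U|$ and $|W|$ are coprime, so every biadditive map $U\times U\to W$ is zero. By Lemma~\ref{structure}, $\Dih(A)$ is an NDCI-group. In view of Lemma~\ref{odd}, it remains to prove that $\Dih(\ZZ_p^2)$ is an NCI-group for $p\in\{3,5\}$.

Suppose that $\Gamma(S_0,S_1)$ is a normal Cayley graph of this group that is not a CI-graph. In Lemma~\ref{structure}, both $U$ and $W$ have order $p$. Identify them with $\ZZ_p$ so that the biadditive map is $(x,a)\mapsto-4xa$. Part (1) of that lemma shows that $S_0\setminus W$ is a union of cosets of $W$. The orbits of the maps in part (2) are the parabolas on which $y-x^2$ is constant. So $S_1=\{(x,y)\mid y-x^2\in D\}$ for some $D\subseteq\ZZ_p$. Since $p\le5$, either $D$ or its complement has at most two elements. Hence $D=d-D$ for some $d\in\ZZ_p$. Define
$$f(x,y,0)=(x,\,-y-2x^2,\,0),\qquad f(x',y',1)=(-x',\,d-y'+2x'^2,\,1).$$
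Since $S_0=-S_0$ and $S_0\setminus W$ is a union of cosets of $W$, the permutation $f$ preserves the edges within the halves. It replaces $\Delta=y'-y-(x'-x)^2$ by $d-\Delta$, so it also preserves the edges between the halves. But $f$ is not affine on $A\times\{0\}$. By \eqref{hol}, this contradicts normality, and the proof is complete.
\end{proof}

\end{document}
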